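\documentclass[twoside,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\RR{\mathbb R}
\newcommand\NN{\mathbb N}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\id{\operatorname{id}}
\newcommand\X{\mathfrak X}
\newcommand\F{\mathcal F}
\newcommand\ph{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\ga{\gamma}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\hG{\hat G}

\begin{document}

\title{Abstract abelian extensions of diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every extension of the identity component of the diffeomorphism group of a closed manifold by a module of tensor fields without local invariants is a Lie group extension, in a unique way. No continuity or measurability is assumed. Over the universal covering group, each such extension comes from a finite dimensional principal bundle and is a pull-back of a prequantization abelian extension. The second cohomology of that group, taken as a discrete group, is therefore Gelfand--Fuks cohomology.
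\end{abstract}

\section{Introduction}

The diffeomorphisms of a closed connected manifold $M$ act on tensor fields, and for each such module $V$ one would like to know all group extensions
\begin{equation}\label{ext}
1\to V\to\hG\to\Diff(M)_0\to 1.
\end{equation}
They are the non-central relatives of the Virasoro--Bott group. Ovsienko and Roger \cite{OR98} classified them for densities on the circle. Billig \cite{B03} constructed examples on tori, and Neeb \cite{N07} on parallelizable manifolds. The infinitesimal problem belongs to Gelfand--Fuks cohomology \cite{F86} \cite{Ts81} \cite{BN08}, and Neeb \cite{N04} determined which of its solutions integrate. Vizman \cite{V09} gave a geometric construction: over a simply connected regular Lie group, the extensions are pull-backs of the prequantization abelian extension attached to a closed $V$-valued 2--form.

All these results concern Lie group extensions, that is, cocycles which are smooth near the identity. They do not say whether other extensions \eqref{ext} exist. For finite dimensional groups they often do. A non-zero derivation $\partial$ of the field $\RR$ gives the discontinuous 1--cocycle $g\mapsto(\partial g)g^{-1}$ on $\mathrm{SL}_2(\RR)$. Its cup product with the logarithm defines an extension of $\RR_+\times \mathrm{SL}_2(\RR)$ by $\mathfrak{sl}_2(\RR)$ which is not a Lie group extension.

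We prove that nothing of this kind happens for diffeomorphism groups. Let $V$ be the space of smooth sections of a natural vector bundle without invariant vectors, in the sense of condition $(*)$ below. Forms of positive degree, vector fields and densities of non-zero weight are examples. Among irreducible tensor bundles, only the trivial line bundle and the orientation bundle are excluded. Theorem \ref{main} says that {\it every extension \eqref{ext} of abstract groups is a Lie group extension, for exactly one Lie group structure on $\hG$}. The same holds for the universal covering group $G$ of $\Diff(M)_0$, and
\[
H^2(G,V)\cong H^2_c(\X(M),V).
\]
The left side is computed with arbitrary cochains, and the right side is continuous Lie algebra cohomology. So the differentiable classifications are complete in the category of all groups, and prequantization produces every extension of $G$ by $V$.

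The proof also gives a finite dimensional model. By Theorem \ref{bundle}, each extension of $G$ is a pull-back of
\[
1\to V\to\Aut(\hat F)\to\Aut(F),
\]
where $F$ covers a bundle of frames of finite order and $\hat F$ is a finite dimensional principal bundle over $M$.

The main point is to recover a notion of convergence in $\hG$ from the group law alone. We put a rapidly converging sequence of diffeomorphisms into disjoint shrinking balls and lift their product. Two lifts differ by one smooth section, and this controls all terms at once. Infinite products of this kind were used for distortion and for the automatic continuity of homomorphisms by Militon \cite{Mi13} and Hurtado \cite{H15}. Our passage from germs to finite jets is in the spirit of the theorems of Peetre \cite{P60} and Epstein--Thurston \cite{ET79}. We rely on the smooth perfectness theorem of Haller, Rybicki and Teichmann \cite{HRT13}, which rests on a theorem of Herman. We do not treat central extensions, nor the volume preserving and hamiltonian groups.

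Sect.~\ref{s2} defines the subgroups of $\hG$ with given support, and Sect.~\ref{s3} constructs the convergence. In Sect.~\ref{s4} we obtain a Lie group extension of a jet group, and in Sect.~\ref{s5} the bundle $\hat F$. The main theorem is proved in Sect.~\ref{s6}, and examples follow in Sect.~\ref{s7}. Two auxiliary proofs are in the Appendix.

\section{Local subgroups}\label{s2}

Let $M$ be closed and connected, of dimension $n\ge1$, and let $G$ be the universal covering group of $\Diff(M)_0$. Elements of $G$ near $1$ are identified with diffeomorphisms. Let $E$ be the natural vector bundle associated to a finite dimensional representation of the group of $q$-jets of diffeomorphisms of $(\RR^n,0)$, $q\ge1$. We assume:
\begin{itemize}
\item[$(*)$] the identity component of the jet group fixes no non-zero vector.
\end{itemize}
The Fr\'echet space $V=\Gamma(E)$ carries $C^m$ norms $\|\cdot\|_m$. We fix an extension of abstract groups
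\[
1\to V\to\hG\stackrel{p}{\to}G\to1
\]
which induces the natural action on $V$. An element $\hat g$ is always a lift of $g$. We write ${}^ab=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$.

For $U\subset M$ open, $G_U$ consists of the classes of isotopies with compact support in $U$, and $V_U$ of the sections with compact support in $U$. An element near $1$ which is supported in $U$ belongs to $G_U$. By $(*)$,
\begin{equation}\label{inv}
\text{a section fixed by $G_U$ vanishes on $U$.}
\end{equation}
We fix a chart $\RR^n\subset M$, with origin $o$ and open unit ball $B$. It trivializes $E$ and its jet bundles. For $g\in G_B$ let $\|g\|_r$ be the $C^r$ norm of $g-\id$. The chain rule gives
\begin{equation}\label{chain}
\|gh\|_r\le\|h\|_r+C_r\|g\|_r\qquad\text{if }\|h\|_r\le1.
\end{equation}

\paragraph{Commutators.}
For $n\ge2$ the next lemma follows from Proposition 4 in \cite{HRT13}. The case $n=1$ is proved in the Appendix.

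\begin{lemma}\label{hrt}
Let $K\subset U\subset M$, with $K$ compact and $U$ open. For $g$ near $1$ and supported in $K$,
\[
g=[\si_1(g),\exp X_1]\cdots[\si_N(g),\exp X_N],
\]
where the $\si_j$ are smooth maps with $\si_j(1)=1$, and the vector fields $X_j$ are fixed. All $X_j$ and $\si_j(g)$ are supported in one compact subset of $U$.
\end{lemma}

By continuity this identity holds in $G$. Hence $G_U$ is perfect, and it is generated by exponentials.

Let $I$ be a countable set with a weight $w:I\to[1,\infty)$ whose sublevel sets are finite. Let $U\subset B$ be open. A family $(g_i)_{i\in I}$ in $G_U$ is {\it rapid} if it lies in some $G_{U_0}$ with $U_0\Subset U$, tends to $1$ in $G$, and satisfies $\|g_i\|_r=O(w(i)^{-N})$ for all $r,N$. Rapid families of sections and of numbers are defined in the same way. For sequences we take $w(i)=1+i$. Every sequence tending to $1$ in $G_{U_0}$ has a rapid subsequence.

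\begin{lemma}\label{perfect}
The group of rapid families in $G_U$ is perfect.
\end{lemma}

\begin{proof}
Since $G_U$ is perfect, we may ignore finitely many indices. A smooth map is locally Lipschitz for each seminorm of its target, so the maps $\si_j$ preserve rapid families. It remains to treat $[h_i,\ph]$, with $(h_i)$ rapid and $\ph=\exp X$.

Choose a rapid family $\ep_i>0$ with $\|h_i\|_r=O(\ep_i)$ for each $r$, and put $N_i=\lceil\ep_i^{-1/2}\rceil$. Dropping the index, let
\[
\psi=\exp(X/N),\qquad m={}^{\psi}h\cdot{}^{\psi^2}h\cdots{}^{\psi^{N-1}}h.
\]
The family $\psi$ is rapid, and so is $m$ by \eqref{chain}. From ${}^\psi(hm)=m\cdot{}^\ph h$ we get $[h,\ph]=[hm,\psi]\,[m,{}^\ph h]$.
\end{proof}

\paragraph{Supports in the extension.}
We define
\[
\hG_U=V_U\cdot[p^{-1}(G_U),p^{-1}(G_U)].
\]
These subgroups increase with $U$, and ${}^{\hat g}\hG_U=\hG_{gU}$. Each element of $\hG_U$ lies in some $\hG_{U_0}$ with $U_0\Subset U$.

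\begin{proposition}\label{local}
The group $\hG_U$ is an extension of $G_U$ by $V_U$. If $U$ and $U'$ are disjoint, then $\hG_U$ and $\hG_{U'}$ commute. In that case, given $g\in G_U$ and $g'\in G_{U'}$, each lift of $gg'$ in $\hG_{U\cup U'}$ is uniquely a product of lifts $\hat g\in\hG_U$ and $\hat g'\in\hG_{U'}$.
\end{proposition}

\begin{proof}
The projection to $G_U$ is onto because $G_U$ is perfect. Let $v=\prod[\hat a_j,\hat b_j]\in V$, with $a_j,b_j\in G_{U_0}$ and $U_0\Subset U$. For $k\in G_{M\setminus\bar U_0}$, conjugation by $\hat k$ multiplies each $\hat a_j$ and $\hat b_j$ by an element of $V$. Since $G_{U_0}$ acts trivially on $V/V_{U_0}$, we get $kv-v\in V_{U_0}$. This section also vanishes on $U_0$, so $kv=v$. By \eqref{inv}, $v\in V_U$.

For disjoint sets, $\hG_U$ and $\hG_{U'}$ normalize each other. Their commutators therefore lie in $V_U\cap V_{U'}=0$. The last assertion follows from $V_{U\cup U'}=V_U\oplus V_{U'}$.
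\end{proof}

\section{Null sequences}\label{s3}

By a {\it ball} we mean an open set $U\subset B$ diffeomorphic to $\RR^n$. A {\it sequence in $U$} is a sequence in some $\hG_{U_0}$, $U_0\Subset U$, whose projection tends to $1$ in $G$. A {\it convergence} on $U$ is a set of sequences in $U$, called {\it null}, with the following properties.
\begin{itemize}
\item[(N1)] Null sequences form a group under termwise multiplication, and their subsequences are null. A sequence in $U$ is null if each of its subsequences has a null subsequence.
\item[(N2)] A sequence in $V_{U_0}$ is null if and only if it tends to $0$.
\item[(N3)] If $U_0\Subset U_1\Subset U$, every sequence tending to $1$ in $G_{U_0}$ has a subsequence with a null lift in $\hG_{U_1}$.
\item[(N4)] Given countably many null sequences in the same $\hG_{U_0}$, one can pass to a subsequence of each so that every choice of one term from each is a null sequence.
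\item[(N5)] Every null sequence has a subsequence with this property: for each of its subsequences $(\hat k_j)$ there is a null sequence $(\hat h_j)$ with $\hat h_j=\hat k_j\hat h_{j+1}$.
\end{itemize}
We show that each ball carries exactly one convergence.

\paragraph{Uniqueness.}
Fix a convergence on $U$. For a sequence $\hat k$ in $U$, consider all subsequences which can be written as $\hat k_j=v_j\hat n_j$, with $v_j\in V$ and $\hat n$ null. Let $|\hat k|_m\in[0,\infty]$ be the supremum of the numbers $\limsup\|v_j\|_m$. Along a given subsequence, $v$ is determined up to a sequence tending to $0$. By (N1)--(N3), $\hat k$ is null if and only if $|\hat k|_m=0$ for all $m$.

We have $\hat k_j^N=(v_j+n_jv_j+\dots+n_j^{N-1}v_j)\,\hat n_j^N$. If $\|v_j\|_{m+1}$ is bounded, the sum differs from $Nv_j$ by a sequence tending to $0$ in $C^m$. Thus $|\hat k^N|_m\ge N|\hat k|_m$ whenever $|\hat k|_{m+1}<\infty$, and in every case
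\begin{equation}\label{powers}
|\hat k|_m>0\quad\Longrightarrow\quad\sup_N|\hat k^N|_{m+1}=\infty.
\end{equation}

\begin{lemma}\label{conj}
Conjugation by an element of $\hG_U$ preserves null sequences.
\end{lemma}

\begin{proof}
Fix $m$ and $U_0\Subset U_1\Subset U_2\Subset U$. We claim that there is a neighborhood $\mathcal U$ of $1$ in $G$ such that $|{}^{\hat g}\hat k|_{m+1}\le1$ for all $g\in\mathcal U\cap G_{U_1}$ and all null $\hat k$ in $\hG_{U_1}$. This number does not depend on the lift of $g$.

If the claim fails, (N3) gives a null sequence $(\hat g_l)$ and, for each $l$, null sequences $\hat k^{(l)}$ and $\hat n^{(l)}$ in $\hG_{U_2}$ with
\[
{}^{\hat g_l}\hat k^{(l)}_j=v^{(l)}_j\hat n^{(l)}_j,\qquad\|v^{(l)}_j\|_{m+1}>1.
\]
Applying (N4) twice, we choose $j(l)$ so that $\hat k^{(l)}_{j(l)}$ and $\hat n^{(l)}_{j(l)}$ are null. Then $v^{(l)}_{j(l)}$ is null, which contradicts (N2).

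The claim applies to all powers of $\hat k$, so \eqref{powers} gives $|{}^{\hat g}\hat k|_m=0$. By (N3), the elements of $\hG_{U_0}$ over $\mathcal U$ therefore preserve the condition $|\cdot|_m=0$ on sequences in $\hG_{U_0}$. These elements generate $\hG_{U_0}$, and $m$ and $U_0$ were arbitrary.
\end{proof}

\begin{proposition}\label{unique}
A ball $U$ carries at most one convergence.
\end{proposition}

\begin{proof}
Suppose $\hat k$ is null for a first convergence, while $|\hat k|_m>0$ for a second one. Choose disjoint balls $C_l$ inside some $U_0\Subset U$. Conjugate $\hat k$ by an element of $\hG_U$ into a relatively compact part of $C_l$, and take a high power. By Lemma \ref{conj} and \eqref{powers}, we obtain a sequence in $C_l$ which is null for the first convergence and has $|\cdot|_{m+1}>l$. Using (N3), and (N4) for both convergences, we find
\[
\hat a_l=v_l\hat b_l\quad\text{in }\hG_{C_l},\qquad\|v_l\|_{m+1}\to\infty,
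\]
with $\hat a$ null for the first convergence and $\hat b$ null for the second. After passing to a subsequence, (N5) gives $\hat h_l=\hat a_l\hat h_{l+1}$ and $\hat h'_l=\hat b_l\hat h'_{l+1}$, null in the respective senses. Both $\hat h_1$ and $\hat h'_1$ lift $\lim a_1\cdots a_l$. Hence $\hat h_1=v\hat h'_1$ with $v\in V$.

For $\hat c\in\hG_{C_l}$ and $j>l$, Proposition \ref{local} gives the identity
\[
[\hat c,\hat h_{l+1}]=a_{l+1}\cdots a_j\cdot[\hat c,\hat h_{j+1}]
\]
in $V$. The right side tends to $0$, by Lemma \ref{conj} and (N2). So $\hat a_l^{-1}\hat h_1$ centralizes $\hG_{C_l}$, and the same holds for $\hat b_l^{-1}\hat h'_1$. It follows that $v-v_l$ centralizes $\hG_{C_l}$, so $v=v_l$ on $C_l$ by \eqref{inv}. This is impossible, since $\|v\|_{m+1}<\infty$.
\end{proof}

\paragraph{Existence.}
Let $z=(2,0,\dots,0)$ and $y=x-z$. Let $P\in G$ be the time one flow of a vector field equal to $y_1y$ for $|y|\le4$, and fix a lift $\hat P$. On $\bar B$,
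\[
P^i(y)=\frac{y}{1-iy_1},\qquad i\ge0.
\]
The sets $P^i\bar B$ are disjoint and lie within distance $3/(1+i)$ of $z$. All derivatives of $P^i|_{\bar B}$ and of its inverse grow at most polynomially in $i$. The same is true of the induced maps on $E$, because finite dimensional representations of the jet group have polynomial growth. This has two consequences.

First, on the group $\mathcal R$ of rapid sequences in $G_B$ there is a homomorphism
\[
\Sigma:\mathcal R\to G,\qquad\Sigma g=\prod_{i\ge0}{}^{P^i}g_i.
\]
Second, suppose a smooth section equals $P^iv_i$ on $P^iB$, with $v_i\in V_{B_0}$ and $B_0\Subset B$. It vanishes on open sets accumulating at $z$, so it is flat at $z$. Hence $(v_i)$ is rapid.

Let $(g,\hat s)$ belong to the commutator subgroup of the pull-back $\Sigma^*\hG$. There is $B_0\Subset B$ such that $\hat s\in\hG_{P^iB_0\cup(M\setminus P^i\bar B)}$ for all $i$. By Proposition \ref{local}, there is a unique lift $\hat g_i\in\hG_{B_0}$ of $g_i$ with
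\[
\hat s\in{}^{\hat P^i}\hat g_i\cdot\hG_{M\setminus P^i\bar B}.
\]
The map $(g,\hat s)\mapsto(\hat g_i)$ is a homomorphism. We call a sequence {\it admissible} if it is the product of a rapid sequence in $V_B$ and a sequence in the image of this map.

\begin{lemma}\label{adm}
\begin{enumerate}
\item The admissible sequences form an extension of $\mathcal R$ by the rapid sequences in $V_B$.
\item If $(\hat g_i)$ is admissible, so are $(\hat g_{i+1})$ and every sequence obtained by replacing some terms by $1$.
\item Let $(\hat g_i)$ be admissible and $S\subset\NN$. There is an admissible $(\hat h_i)$ with $\hat h_i=\hat g_i$ for $i\in S$, and $\hat h_i=\hat g_i\hat h_{i+1}$ for $i\notin S$.
\end{enumerate}
If the given sequence lies in $G_{U_0}$ or $\hG_{U_0}$, and $U_0\Subset U_1\subset B$, then the lift in 1 and the sequence $\hat h$ in 3 can be taken in $\hG_{U_1}$.
\end{lemma}

\begin{proof}
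Surjectivity in 1 follows from Lemma \ref{perfect}, and the kernel is given by the second consequence above. To get a lift in $\hG_{U_1}$, apply Lemma \ref{perfect} in $U_1$ and take commutators of admissible lifts.

The rapid sequences which are trivial outside a set $S\subset\NN$ form a perfect group. So they have admissible lifts which are trivial outside $S$. Comparing $\hat g$ with the product of such lifts for $S$ and its complement, we see from 1 that the restriction of $\hat g$ to $S$ is admissible. Conjugation by $\hat P$ shows that the right shift preserves admissibility. An admissible lift of $(g_{i+1})$, shifted to the right, thus differs from $(1,\hat g_1,\hat g_2,\dots)$ by a rapid sequence. This proves 2.

For 3, let $m(i)$ be the first element of $S\cup\{\infty\}$ which is at least $i$. By \eqref{chain}, $h_i=g_i\cdots g_{m(i)}$ is rapid. Let $\hat h'$ be an admissible lift. By 1 and 2 we have $\hat h'_i=v_i\hat g_i\hat h'_{i+1}$ with $v$ rapid, where the last factor is omitted for $i\in S$. Then
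\[
w_i=\sum_{j=i}^{m(i)}g_i\cdots g_{j-1}v_j
\]
is rapid, and $\hat h_i=(-w_i)\hat h'_i$ has the required properties.
\end{proof}

A sequence $(\hat k_j)$ can be {\it placed} at positions $i_1<i_2<\cdots$ if putting $\hat k_j$ in position $i_j$, and $1$ elsewhere, gives an admissible sequence. We call a sequence in $B$ null if each of its subsequences has a subsequence which can be placed.

\begin{proposition}\label{exist}
On each ball, these null sequences form a convergence. If $\hat g\in\hG$ and $U\subset B\cap g^{-1}B$ is a ball, conjugation by $\hat g$ takes null sequences in $U$ to null sequences.
\end{proposition}

\begin{proof}
Suppose $\hat k$ can be placed at $(i_j)$. By Lemma \ref{adm} with $S=\{i_j\}$, it can be placed at any $(i'_j)$ with $i_{j-1}<i'_j\le i_j$. So two sequences placed at $(i_j)$ and $(i'_j)$ can both be placed at $\min(i_j,i'_j)$, after passing to a subsequence. This gives (N1). Properties (N2), (N3) and (N5) follow directly from Lemma \ref{adm}, the last with $S=\emptyset$.

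For (N4), place a subsequence of the $m$-th sequence on a set $S_m\subset[m,\infty)$, with the sets $S_m$ disjoint. Let $\hat a_i$ be the term in position $i$, and $1$ in unused positions. Discarding finitely many elements of each $S_m$, we arrange that $a_i\to1$ and $\|a_i\|_m\le(1+i)^{-m}$ on $S_m$. Then $a$ is rapid. Write $\hat a_i=v_i\hat a'_i$ with $\hat a'$ admissible. On each $S_m$ the sequence $v$ is rapid, so after discarding more terms, $\|v_i\|_m\le(1+i)^{-m}$ there. The restriction of $\hat a$ to $\bigcup S_m$ is now admissible, and (N4) follows.

The last assertion follows from Proposition \ref{unique}, applied to the convergence on $U$ and the one transported from $gU$.
\end{proof}

\paragraph{Lifts of flows.}
In $\hG_B$ we write $\hat g_j\to\hat g$ if $\hat g^{-1}\hat g_j$ is null. Continuity will refer to these sequences. By Lemma \ref{conj}, multiplication and inversion are continuous.

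\begin{lemma}\label{flow}
The flow $\ph_t$ of a vector field with compact support in a ball $U$ has a continuous lift $\hat\ph_t$, for small $|t|$, with $\hat\ph_0=1$. It lies in some $\hG_{U_1}$ with $U_1\Subset U$.
\end{lemma}

\begin{proof}
All lifts below can be taken in one such group. Let $(\hat d_i)$ be an admissible lift of $(\ph_{2^{-i-1}})$. For each $\ep\in\{0,1\}^\NN$, Lemma \ref{adm} gives an admissible sequence with
\[
\hat h_i(\ep)=\hat d_i^{\,\ep_i}\,\hat h_{i+1}(\ep).
\]
We claim that $\hat h_{m_j}(\ep^j)$ is null for any $\ep^j$ and any $m_j\to\infty$. By (N4) there are $m'_j>m_j$ such that $\hat h_{m'_j}(\ep^j)$ is null. Pass to a subsequence with $m'_j\le m_{j+1}$. The ordered products of the $\hat d_i^{\,\ep^j_i}$ over $m_j\le i<m'_j$ can be placed at $(m_j)$, by Lemma \ref{adm} with $S=\{m'_j-1\}$. The claim follows from (N1).

Put $s(\ep)=\hat h_0(\ep)$. If $\ep$ and $\ep'$ agree below $m$, then $s(\ep)^{-1}s(\ep')=\hat h_m(\ep)^{-1}\hat h_m(\ep')$. So $s$ is continuous on the Cantor set. Choosing binary expansions, we regard $s(t)$ as a lift of $\ph_t$ for $t\in[0,1]$.

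The lifts of $\ph_t$ form an affine space over $V$. For $|t|<1/3$ let $\hat\ph_t$ be the average of $s(t+u)s(u)^{-1}$ over $u\in[1/3,2/3]$. Given $t_j\to t$, choose along a subsequence lifts $\hat g_j\to\hat g$ of $\ph_{t_j}\to\ph_t$. The sections $s(t_j+u)s(u)^{-1}\hat g_j^{-1}$ are uniformly bounded in each $C^m$ norm, by compactness of the Cantor set. Outside a countable set of $u$, they are continuous in $u$ and converge to $s(t+u)s(u)^{-1}\hat g^{-1}$. So the averages exist, and they depend continuously on $t$ by dominated convergence.
\end{proof}

Let $\tau:\RR^n\to G_B$ be an action with compact support in $B$, given by translations near $o$. One obtains it by conjugating the translations of $\RR^n$ with a radial diffeomorphism $\frac12B\to\RR^n$ which is the identity near $o$ and has radial part $e^{1/(1-2|x|)}$ near the boundary.

\begin{corollary}\label{trans}
For small $a$ there is a continuous lift $\hat\tau_a\in\hG_B$, with $\hat\tau_0=1$, such that all sections $\hat\tau_a\hat\tau_{a'}\hat\tau_{a+a'}^{-1}$ vanish on a fixed neighborhood of $o$.
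\end{corollary}

\begin{proof}
Lemma \ref{flow} gives a continuous lift $s(a)$ with $s(0)=1$. Its cocycle $\om(a,b)=s(a)s(b)s(a+b)^{-1}$ is continuous and satisfies
\[
\om(a,a')+\om(a+a',b)=\tau_a\om(a',b)+\om(a,a'+b).
\]
Take a bump function $\rho$ with small support and integral $1$, and put
\[
f_a(x)=\int\om(a,b)(x)\,\rho(x-a-b)\,db
\]
near $o$. Integrating the identity against $\rho(x-a-a'-b)\,db$ gives $\om(a,a')=f_a+\tau_af_{a'}-f_{a+a'}$ near $o$. Multiply $f_a$ by a fixed cut-off function and set $\hat\tau_a=(-f_a)s(a)$.
\end{proof}

\section{Extensions of jet groups}\label{s4}

Let $G_o$ be the stabilizer of $o$. For $1\le r\le\infty$, let $N^r$ consist of the classes of isotopies whose $r$-jet at $o$ is trivial at all times. Put $N^\circ=G_{M\setminus\{o\}}$. These are normal subgroups of $G_o$. An element near $1$ lies in $N^r$ or $N^\circ$ as soon as its $r$-jet or its germ at $o$ is trivial.

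Let $\beta$ be a bump function equal to $1$ near $o$, and let an isotopy $k_t$ with trivial 1-jets represent $k\in N^1$. For large $j$ the isotopy
\begin{equation}\label{cut}
x\mapsto x+\beta(jx)(k_t(x)-x)
\end{equation}
is $C^1$ small, hence homotopic to the linear isotopy with the same end point. Its class is congruent to $k$ modulo $N^\circ$, and it tends to $1$ if the infinite jet of $k$ is trivial.

Together with Borel's theorem, this identifies $\bar N^r=N^r/N^\infty$ with the group of formal maps $x+O(|x|^{r+1})$. We give it the topology of coefficientwise convergence. By the open mapping theorem, a sequence tending to $1$ in $\bar N^r$ has representatives tending to $1$ in $N^r\cap G_{B/2}$.

\paragraph{Flat and formal diffeomorphisms.}
In dimension one, the perfectness of flat germs goes back to Sergeraert \cite{S77}. We need a version for sequences.

\begin{lemma}\label{flat}
Let $k_j\to1$ in $N^\infty\cap G_{B_0}$, with $B_0\Subset B$. A subsequence is a finite product of commutators of sequences tending to $1$ in $N^\infty\cap G_{B_1}$, with $B_1\Subset B$. The same holds with $N^\circ$ in place of $N^\infty$. The group $N^\infty$ is perfect.
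\end{lemma}

\begin{proof}
By fragmentation and Lemma \ref{perfect}, we may assume that the $k_j$ are supported in $\frac12B$. Let $\delta(x)=x/4$. Choose a $\delta$-invariant smooth function $\chi$ on $\RR^n\setminus\{o\}$, equal to $1$ near $|x|=\frac12$ and to $0$ near $|x|=\frac14$. Multiplication by $\chi$ is continuous on flat functions. So $k'_j=\id+\chi\cdot(k_j-\id)$ and $k_j'^{-1}k_j$ are flat and tend to $1$.

Each of these two factors has the form $\prod_{m\ge0}{}^{\delta^m}k_{j,m}$. Here all $k_{j,m}$ are supported in one compact subset of an open annulus $A\subset B$ whose images under the powers of $\delta$ are disjoint. Pass to a subsequence along which both factors are rapid. By Taylor's formula, $(k_{j,m})$ is rapid for the weight $j+4^m$.

Apply Lemma \ref{perfect} in $A$, with the pairs $(j,m)$ such that $k_{j,m}\ne1$ as index set. Each rapid family $(a_{j,m})$ gives, for large $j$, flat diffeomorphisms $\prod_m{}^{\delta^m}a_{j,m}$ which tend to $1$. They lie in $N^\circ$ if only finitely many $m$ occur for each $j$. This proves the first two assertions.

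It follows that all elements of $N^\infty\cap G_{B/2}$ near $1$ are products of commutators in $N^\infty$. Together with the perfect group $N^\circ$, they generate $N^\infty$.
\end{proof}

\begin{lemma}\label{formal}
Let $a\ge1$ and $r(a)=n(2a+1)$. There are $e_1,\dots,e_n\in\bar N^a$ and continuous maps $h_i:\bar N^{r(a)}\to\bar N^a$ such that $h_i(1)=1$ and $k=\prod_i[e_i,h_i(k)]$.
\end{lemma}

\begin{proof}
Take $e_i=\exp(x_i^{a+1}\partial_i)$. We have
\[
[x_i^{a+1}\partial_i,x^\alpha\partial_j]=(\alpha_i-(a+1)\delta_{ij})\,x_i^ax^\alpha\partial_j.
\]
A monomial of degree greater than $r(a)$ has some exponent at least $2a+2$. So every monomial vector field of such a degree is a multiple of one of these brackets. The equation can therefore be solved degree by degree, and the coefficients of $h_i(k)$ are polynomials in those of $k$.
\end{proof}

\paragraph{Finite order.}
Fix $l\ge0$. Let $W$ be the space of $l$-jets at $o$ of sections of $E$, and $j^l:V\to W$ the jet map. The group $N^{q+l}$ acts trivially on $W$. By the last two lemmas,
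\begin{equation}\label{agree}
\text{two homomorphisms $p^{-1}(N^a)\to W$ extending $j^l$ agree over $N^{r(a)}$.}
\end{equation}
We call such a homomorphism continuous if it takes null sequences to sequences tending to $0$.

\begin{proposition}\label{nu}
For all large $r$, the map $j^l$ extends to a continuous homomorphism $\nu:p^{-1}(N^r)\to W$ which is equivariant under $p^{-1}(G_o)$ and vanishes on $\hG_{M\setminus\{o\}}$.
\end{proposition}

\begin{proof}
We define $\nu$ over $N^\circ$, then over $N^\infty$, and then over $N^r$.

For $v\in V$ and $\hat k\in\hG_{M\setminus\{o\}}$, put $\nu(v\hat k)=j^lv$. By Proposition \ref{local} this is a well defined equivariant homomorphism on $p^{-1}(N^\circ)$. By Lemma \ref{flat} and (N3), a null sequence over $N^\circ$ is, along a subsequence, a null sequence of sections times a product of commutators over $N^\circ$. So $\nu$ is continuous.

Let $k\in N^\infty$. By \eqref{cut} and (N3), there is a null sequence with $n_j^{-1}k\in N^\circ$. Put
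\[
\nu(\hat k)=\lim_j\nu(\hat n_j^{-1}\hat k).
\]
By continuity over $N^\circ$, the sequence is Cauchy and its limit does not depend on $\hat n$. The identity
\[
(\hat n\hat n')^{-1}\hat k\hat k'={}^{\hat n'^{-1}}(\hat n^{-1}\hat k)\cdot\hat n'^{-1}\hat k'
\]
shows that $\nu$ is a homomorphism. It is continuous, again by Lemma \ref{flat}. Since $N^\infty$ is perfect, it is the only extension of $j^l$ to $p^{-1}(N^\infty)$, so it is equivariant.

Let $a=q+l$. For $r\ge a$ let $\hat N^r$ be the quotient of $p^{-1}(N^r)$ by the kernel of this $\nu$. It is a central extension of $\bar N^r$ by $W$. Lemma \ref{formal} gives a section over $\bar N^{r(a)}$,
\[
\si(k)=\prod_i[\hat e_i,\hat h_i(k)],
\]
which does not depend on the lifts chosen in $\hat N^a$. If $k_j\to1$, then by (N3) and Lemma \ref{conj} a subsequence of $\si(k_j)$ is the image of a null sequence. By continuity of $\nu$, the cocycle of $\si$ is therefore bounded on $\bar N^r\times\bar N^r$ by numbers $\ep_r\to0$.

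Fix $b\ge r(a)$ with $\ep_b<\infty$. The map $f(w\si(k))=w$ is a quasimorphism $\hat N^b\to W$. Its homogenization $\psi(x)=\lim f(x^m)/m$ is invariant under conjugation, has defect at most $4\ep_r$ on $\hat N^r$, and satisfies $\psi(wx)=w+\psi(x)$. For $x\in\hat N^b$ and $y\in\hat N^r$, the element $x^{-m}(xy)^m$ is a product of $m$ conjugates of $y$. Applying $\psi$, dividing by $m$ and passing to the limit, we get
\[
|\psi(xy)-\psi(x)-\psi(y)|\le4\ep_r.
\]
So for fixed $x$, the function $y\mapsto\psi(xy)-\psi(y)$ on $\bar N^b$ is a uniform limit of bounded functions on the nilpotent groups $\bar N^b/\bar N^r$. A limit of invariant means on these groups is a left invariant mean on such functions. Taking the mean over $y$ defines a homomorphism $\hat N^b\to W$ which is the identity on $W$. This extends $\nu$ to $p^{-1}(N^b)$.

Now take $r\ge r(b)$. Over $N^r$, the map $\nu$ is equivariant by \eqref{agree}. By Lemma \ref{formal}, a null sequence over $N^r$ is, along a subsequence, a product of commutators over $N^b$ times a null sequence over $N^\infty$. So $\nu$ is continuous there.
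\end{proof}

The group $G$ acts transitively, with smooth local sections, on a component of the bundle of $r$-frames of $M$. The universal covering of this component is $F=G/N^r$. It is a principal bundle over $M$ whose structure group is the finite dimensional Lie group $J=G_o/N^r$. We put
\[
\hat J=p^{-1}(G_o)/\ker\nu,\qquad\hat F=\hG/\ker\nu.
\]

\begin{proposition}\label{lie}
The extension $1\to W\to\hat J\to J\to1$ is a Lie group extension. A sequence tends to $1$ in $\hat J$ if and only if, apart from finitely many terms, it is the image of a null sequence.
\end{proposition}

\begin{proof}
Let $U$ be any ball containing $o$. Choose vector fields supported in $U$ and vanishing at $o$, whose $r$-jets form a basis of the Lie algebra of $J$. Lift their flows by Lemma \ref{flow}, and let $\si(u)\in\hat J$ be the class of $\hat\ph^1_{u_1}\cdots\hat\ph^d_{u_d}$. This is a local section of $\hat J\to J$.

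A sequence $w_j\si(u_j)$ with $w_j\to0$ and $u_j\to0$ is the image of a null sequence in $U$. Conversely, the image of any null sequence is eventually of this form, by continuity of $\nu$. These sequences are stable under products and inverses. Since $U$ is arbitrary, Proposition \ref{exist} shows that they are also stable under conjugation by $\hat J$.

The sets $\{w\si(u):|w|,|u|<\ep\}$ therefore form a basis at $1$ of a group topology. It induces the given topologies on the closed subgroup $W$ and on the quotient $J$. Such a group is locally compact, and it is a Lie group by the Gleason--Iwasawa theorem on extensions of Lie groups by Lie groups \cite{I49}.
\end{proof}

\section{Extensions via principal bundles}\label{s5}

Let $O$ be a round ball about $o$, so small that Corollary \ref{trans} applies to all translations between its points. For $\hat g\in\hG$ and $x\in O\cap g^{-1}O$, let
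\[
\Theta_{\hat g}(x)=\hat\tau_{gx}^{-1}\,\hat g\,\hat\tau_x\ \bmod\ker\nu\ \in\hat J.
\]
These maps will be the transition functions of $\hat F$. They satisfy
\begin{equation}\label{theta}
\Theta_{\hat g\hat h}(x)=\Theta_{\hat g}(hx)\Theta_{\hat h}(x),\qquad\Theta_v(x)=j^l_xv,\qquad\Theta_{\hat\tau_a}=1.
\end{equation}
Moreover $\Theta_{\hat g}(x)=1$ for $\hat g\in\hG_{M\setminus\{x\}}$. The image $\theta_g(x)\in J$ is smooth in $(g,x)$.

\begin{lemma}\label{cont}
If $\hat k$ is null and $x_j\to x\in O$, then $\Theta_{\hat k_j}(x_j)\to1$. Every $\Theta_{\hat g}$ is continuous.
\end{lemma}

\begin{proof}
The first assertion follows from the continuity of $\hat\tau$. For the second, let $x_j\to x$ in a ball $U\subset O\cap g^{-1}O$. Along a subsequence, choose a null sequence in $U$ with $k_jx=x_j$. Then $\hat k'={}^{\hat g}\hat k$ is null by Proposition \ref{exist}, and
\[
\Theta_{\hat g}(x_j)=\Theta_{\hat k'_j}(gx)\,\Theta_{\hat g}(x)\,\Theta_{\hat k_j}(x)^{-1}\to\Theta_{\hat g}(x).\qedhere
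\]
\end{proof}

Since $W$ is a vector space, there is a global smooth section $\si:J\to\hat J$ with $\si(1)=1$. Write
\[
\Theta_{\hat g}(x)=b_{\hat g}(gx)\,\si(\theta_g(x)).
\]
Then $b_{\hat g}$ is a continuous section of the jet bundle $J^lE$ over $O\cap gO$. By \eqref{theta},
\begin{equation}\label{b}
b_{\hat g\hat h}=b_{\hat g}+g\,b_{\hat h}+c(g,h),\qquad b_v=j^lv,
\end{equation}
wherever the terms are defined. Here $c(g,h)(x)$ is smooth in $(g,h,x)$.

\begin{proposition}\label{smooth}
For $l=0$, every $\Theta_{\hat g}$ is smooth.
\end{proposition}

\begin{proof}
We first take $\hat g\in\hG_O$ and work with an arbitrary $l\ge1$. The Spencer operator $D$ on sections $b=(b_\alpha)_{|\alpha|\le l}$ of $J^lE$ has the components $\partial_ib_\alpha-b_{\alpha+1_i}$, $|\alpha|<l$. It commutes with diffeomorphisms and annihilates $j^lv$. So the distribution
\[
\ga(g)=Db_{\hat g}
\]
depends only on $g\in G_O$, and $\ga(gh)=\ga(g)+g\ga(h)+Dc(g,h)$.

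Let $g_j\to1$ with supports in a compact subset of $O$. By Lemma \ref{cont}, $b_{\hat g_j}\to0$ uniformly for null lifts. Hence $\ga(g_j)\to0$ in the norm dual to $C^1$, by (N3). It follows that $\ga$ is bounded in this norm along compact pieces of flows. By Lemma \ref{diff} in the Appendix, the derivative $\ga'(X)$ exists and is linear and continuous in $X$. By \eqref{d1} it is a distribution of order at most $2$, for every $X$ with compact support in $O$.

Since $\Theta_{\hat\tau_a}=1$, we have $\ga({}^{\tau_a}g)=\tau_a\ga(g)$ for small $a$. Thus $\ga'$ commutes with small translations, and
\[
\partial^\alpha\ga'(X)=\ga'(\partial^\alpha X)
\]
for every multi-index $\alpha$. All derivatives of $\ga'(X)$ have order at most $2$, so $\ga'(X)$ is smooth. By \eqref{d2}, $\ga(\exp X)$ is smooth for small $X$. Since exponentials generate $G_O$, every $\ga(g)$ is smooth.

The components of $b_{\hat g}$ are continuous and $Db_{\hat g}$ is smooth, so the component of order $0$ is of class $C^l$. By \eqref{agree}, if $r$ is large enough for the given $l$, the group $\hat J$ for $l$ maps to the fixed group $\hat J$ for $l=0$. This homomorphism is continuous by Proposition \ref{lie}, hence smooth. So for $l=0$ the map $\Theta_{\hat g}$ has derivatives of all orders.

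Now let $l=0$ and let $\hat g$ be arbitrary. Take a ball $U\subset O\cap g^{-1}O$. For $\hat k\in\hG_U$ and $\hat k'={}^{\hat g}\hat k$, apply \eqref{b} to $\hat g\hat k=\hat k'\hat g$. It shows that $k'b-b$ is smooth on $gU$, where $b=b_{\hat g}$. Hence, on a smaller ball, $b(\cdot-a)-b$ is smooth for all small $a$.

A continuous function with this property is smooth; compare \cite{dB51}. Indeed, the $C^{m+1}$ norm of the difference is lower semicontinuous in $a$. By Baire's theorem it is bounded on some open set of $a$. For a bump function $\rho$ of integral $1$ supported there, $\rho*b-b$ is of class $C^m$, and so is $b$.
\end{proof}

\begin{theorem}\label{bundle}
Assume $(*)$, and let $\hG$ be an abstract extension of $G$ by $V$. There are an order $r$, an extension $1\to E_o\to\hat J\to J\to1$ of finite dimensional Lie groups, and a smooth principal $\hat J$-bundle $\hat F\to M$ with $\hat F/E_o=F$, such that
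\[
\hG\cong\{(g,\psi)\in G\times\Aut(\hat F):\psi\text{ covers the action of $g$ on }F\}
\]
as extensions of $G$ by $V$.
\end{theorem}

\begin{proof}
Take $l=0$. For $\hat g\in\hG$, the map $(x,\xi)\mapsto\hat g\hat\tau_x\xi$ is a bijection from $O\times\hat J$ onto the part of $\hat F$ over $gO$. The transition functions are the maps $\Theta_{\hat g'^{-1}\hat g}$, which are smooth by Proposition \ref{smooth}. So $\hat F$ is a smooth principal bundle with quotient $F$, and $\hG$ acts on it by automorphisms.

The automorphisms covering the identity of $F$ are the smooth $J$-equivariant maps $F\to E_o$, that is, the sections of $E$. By \eqref{theta}, each $v\in V$ acts as the automorphism given by $v$. Hence the homomorphism from $\hG$ to the group of pairs is bijective.
\end{proof}

\section{Smooth cocycles}\label{s6}

Let $G'$ be a connected covering group of $\Diff(M)_0$. We write $H^k(G',V)$ for the cohomology of the abstract group, and $H^k_s(G',V)$ for that of normalized cochains which are smooth near the identity. By \cite{N04}, Sect.~II, $H^2_s(G',V)$ classifies the Lie group extensions of $G'$ by $V$.

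\begin{proposition}\label{cocycle}
Every abstract extension of $G$ by $V$ is defined by a smooth cocycle $c:G\times G\to V$. For $g,h$ near $1$, the value $c(g,h)(ghx)$ is a smooth function of $j^r_{hx}g$ and $j^r_xh$.
\end{proposition}

\begin{proof}
The morphism of gauge groupoids $(\hat F\times\hat F)/\hat J\to(F\times F)/J$ is an affine bundle. Choose a smooth section $\kappa$ which preserves units. For $g\in G$, let $g_x$ be the induced map from the fiber of $F$ over $x$ to the fiber over $gx$. The maps $\kappa(g_x)$ form an automorphism of $\hat F$, which is a lift of $g$ by Theorem \ref{bundle}. The cocycle of these lifts is
\[
c(g,h)(ghx)=\kappa(g_{hx})\,\kappa(h_x)\,\kappa(g_{hx}h_x)^{-1}\in E_{ghx},
\]
and it is smooth in $(g,h,x)$.
\end{proof}

\begin{proposition}\label{split}
Every abstract splitting $s:G\to\hG$ of a Lie group extension by $V$ is smooth.
\end{proposition}

\begin{proof}
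In any Lie group extension, the sequences in $B$ which tend to $1$ form a convergence. Indeed, (N1), (N2) and (N4) hold because $\hG$ is metrizable. Property (N3) follows from Lemma \ref{perfect}, by lifting the entries of the commutators with a local section.

For (N5), choose a complete compatible metric on the Fr\'echet manifold $\hG$. Take a subsequence such that right multiplication by the $j$-th term moves each ordered product of earlier terms, including the empty one, by less than $2^{-j}$. For each further subsequence, the infinite tail products exist and tend to $1$. If the terms lie in $\hG_{U_0}$, these products centralize $\hG_{M\setminus\bar U_0}$. By \eqref{inv} and Proposition \ref{local}, they lie in $\hG_{U_1}$ for any $U_1\Supset\bar U_0$.

The splitting gives $\hG$ a second Lie group structure, that of $V\rtimes G$. The two convergences coincide by Proposition \ref{unique}, and $s(G_U)\subset\hG_U$ because $G_U$ is perfect. So $s$ is continuous on $G_{B/2}$. By conjugation and fragmentation it is continuous on $G$.

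Write $s(g)=\ga(g)s_0(g)$ with a smooth local section $s_0$, $s_0(1)=1$, and apply Lemma \ref{diff} with $K=M$. By \eqref{d1}, $\ga'$ is a continuous linear map $\X(M)\to V$. By \eqref{d2}, $X\mapsto s(\exp X)$ is smooth near $0$, hence everywhere. By Lemma \ref{hrt},
\[
s(g)=\prod_js(\exp\si_j(g)_*X_j)\,s(\exp X_j)^{-1}
\]
is smooth near $1$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold, and $V$ the space of smooth sections of a natural vector bundle satisfying $(*)$. Let $G'$ be $\Diff(M)_0$ or any of its connected covering groups. Then
\[
H^k_s(G',V)\to H^k(G',V)
\]
is bijective for $k=1,2$. Every abstract extension of $G'$ by $V$ is a Lie group extension, for a unique Lie group structure.
\end{theorem}

\begin{proof}
Pull the extension back to $G$ and apply Proposition \ref{cocycle}. Since $G\to G'$ is a local isomorphism, we obtain a section over $G'$ whose cocycle is smooth near the identity. This gives surjectivity for $k=2$.

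Proposition \ref{split} also passes to $G'$ by pull-back. It says that a 1--cochain is smooth near the identity as soon as its coboundary is. This gives the case $k=1$, injectivity for $k=2$, and uniqueness.
\end{proof}

\begin{corollary}\label{gf}
The group $H^2(G',V)$ is isomorphic to the kernel of the flux map
\[
H^2_c(\X(M),V)\to\operatorname{Hom}\bigl(\pi_1(G'),H^1_c(\X(M),V)\bigr)
\]
of \cite{N04}. In particular $H^2(G,V)\cong H^2_c(\X(M),V)$. Every abstract extension of $G$ by $V$ is a pull-back of a prequantization abelian extension.
\end{corollary}

\begin{proof}
By \eqref{inv}, $V^{G'}=0$. For such a module, Theorem VII.2 in \cite{N04} identifies $H^2_s(G',V)$ with this kernel. Theorem 5.2 in \cite{V09} realizes each abelian Lie group extension of a simply connected regular Lie group as such a pull-back, and $G$ is simply connected and regular.
\end{proof}

\section{Examples}\label{s7}

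\begin{example}
The module $\F_\lambda$ of $\lambda$-densities on the circle satisfies $(*)$ for $\lambda\ne0$. Its differentiable extensions are known from \cite{F86}, \cite{OR98} and \cite{N04}, Sect.~X. By Theorem \ref{main}, the second cohomology of the abstract groups has the following dimensions:
\[
\begin{array}{l|ccc}
&\lambda=1,2&\lambda=5,7&\text{other }\lambda\ne0\\ \hline
\Diff_+(S^1)&1&1&0\\
\text{universal covering}&2&1&0
\end{array}
\]

The theorem fails for $\lambda=0$, so $(*)$ cannot be dropped. By Thurston \cite{T74}, the Bott cocycle maps $H_2(\Diff_+(S^1),\mathbb Z)$ onto $\RR$. Composing it with additive maps $\RR\to\RR$ gives an infinite dimensional space of classes with real coefficients. Those which vanish with coefficients in $\F_0$ come from $H^1(\Diff_+(S^1),d\F_0)$. This space is finite dimensional, by Theorem \ref{main} for $\F_1$. Hence $H^2(\Diff_+(S^1),\F_0)$ is infinite dimensional, whereas $H^2_s(\Diff_+(S^1),\F_0)$ is not.
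\end{example}

\begin{example}
The modules $\Om^k(M)$, $k\ge1$, satisfy $(*)$. So $H^2(G,\Om^k(M))$ is the Lie algebra cohomology studied in \cite{Ts81} and \cite{BN08}. This includes $\Om^2(M)$, where Gelfand's cocycle takes its values.
\end{example}

\begin{example}
Every abstract extension $\hG_1$ of $G$ by $d\Om^k(M)$, $k\ge0$, is also a Lie group extension. Its push-out $\hG$ to $\Om^{k+1}(M)$ is one by Theorem \ref{main}. By Hodge theory, exact forms and closed forms are complemented subspaces. So $\hG/d\Om^k(M)$ is a Lie group extension, and $\hG_1$ defines an abstract splitting $s$ of it.

Pushing forward by $d$ and applying Proposition \ref{split} to $\Om^{k+2}(M)$, we see that $s$ is smooth modulo the central subgroup $H^{k+1}(M,\RR)$. The formula $s(g)=\prod[s(\si_j(g)),s(\exp X_j)]$ involves $s$ on the right only modulo that subgroup, so $s$ is smooth. It lifts to a smooth local section of $\hG$ with values in $\hG_1$, as required.

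Consequently, every abstract extension of $G$ by $\Om^k(M)/d\Om^{k-1}(M)$ becomes a Lie group extension after dividing by the central subgroup $H^k(M,\RR)$. For $k=0$ this covers $C^\infty(M)$. For $k=1$ it covers the module considered in \cite{B03} and \cite{V09}: if $H^1(M,\RR)=0$, all extensions of $G$ by $\Om^1(M)/d\Om^0(M)$ are Lie group extensions.
\end{example}

\section{Appendix}

\subsection{Commutators in dimension one}

We prove Lemma \ref{hrt} for $n=1$, using Mather's conjugation argument \cite{Ma74}. Call a {\it word} any product of factors $[h(g),\exp X]$, with $X$ fixed, $h$ smooth and $h(1)=1$. The identities
\[
{}^a[b,\ph]=[ab,\ph]\,[a,\ph]^{-1},\qquad[a,\ph]^{-1}=[{}^\ph a,\ph^{-1}]
\]
show that words are stable under inversion and under conjugation by such $h(g)$.

By smooth fragmentation (\cite{HRT13}, Proposition 3), we may assume $U=\RR$ and $K\subset(0,1)$. Then $g$ defines a diffeomorphism $\bar g$ of $\RR/\mathbb Z$. By \cite{HRT13}, Proposition 1, $\bar g$ is a word whose vector fields are as small as we like. Fragmenting its entries gives
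\[
\bar g=\prod_i{}^{a_i}[b_i,\exp Y_i],
\]
with each $b_i$ supported in a short arc. Cutting off $a_i$ and $Y_i$ outside a slightly longer arc does not change the $i$-th factor. So this factor lifts to a word $c_i$ supported in a short interval of $\RR$. Choose these intervals far apart, running from right to left as $i$ increases, and put $g'=\prod c_i$.

Let $T$ be the unit translation and $\tilde g$ the periodic extension of $g$. Consider an orbit which starts to the left of all supports and ends to their right. Along it, both $(Tg)^m$ and $(Tg')^m$ equal $T^m\tilde g$. So the limit $k=\lim(Tg)^m(Tg')^{-m}$, which stabilizes on compact sets, is supported in a fixed interval. It depends smoothly on $g$, equals $1$ for $g=1$, and satisfies $Tg=kTg'k^{-1}$. Hence $g=[k,T^{-1}]^{-1}\cdot{}^kg'$. Cutting off the vector field of $T$ far away finishes the proof.\qed

\subsection{Differentiation of 1--cochains}

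\begin{lemma}\label{diff}
Let $K\subset M$ be compact. To each diffeomorphism $g$ near $1$ and supported in $K$, assign a distributional section $\ga(g)$ of a natural bundle. Suppose that $\ga(g_j)\to0$ whenever $g_j\to1$, and that
\[
\ga(gh)=\ga(g)+g\ga(h)+e(g,h),
\]
where $e$ is a smooth map into the smooth sections. For $X$ supported in $K$, with flow $\ph_t$, the derivative $\ga'(X)=\frac{d}{dt}\big|_0\ga(\ph_t)$ exists. It is linear and sequentially continuous in $X$. For small $X$,
\begin{gather}
\ga'(X)=\ga(\ph_1)+L_X\int_0^1\ga(\ph_s)\,ds-\int_0^1\partial_t|_0\,e(\ph_t,\ph_s)\,ds,\label{d1}\\
\ga(\ph_1)=\int_0^1\bigl(\ph_s\ga'(X)+\partial_t|_0\,e(\ph_s,\ph_t)\bigr)\,ds.\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
The hypotheses imply that $\ga$ is sequentially continuous, $\ga(1)=0$ and $e(1,g)=e(g,1)=0$. Integrating the relation for $(\ph_t,\ph_s)$ over $s\in[0,1]$ gives
\[
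\ga(\ph_t)=\int_t^{1+t}\ga(\ph_s)\,ds-\ph_t\int_0^1\ga(\ph_s)\,ds-\int_0^1e(\ph_t,\ph_s)\,ds.
\]
The right side is differentiable in $t$, which proves \eqref{d1}. Formula \eqref{d2} follows by differentiating the relation for $(\ph_s,\ph_t)$. The map $\ga'$ is homogeneous, and \eqref{d1} shows that it is sequentially continuous.

For additivity, put $k_N=\exp(tX/N)\exp(tY/N)$. Then $N\ga(k_N)\to t(\ga'(X)+\ga'(Y))$, and
\[
\ga(k_N^N)=\sum_{j<N}\bigl(k_N^j\ga(k_N)+e(k_N^j,k_N)\bigr).
\]
Let $\psi$ be the flow of $X+Y$. By the Trotter formula for flows, $k_N^j\to\psi_{st}$ when $j/N\to s$. Passing to the limit with the Banach--Steinhaus theorem, we get
\[
\ga(\psi_t)=\int_0^t\bigl(\psi_s(\ga'(X)+\ga'(Y))+\partial_u|_0\,e(\psi_s,\psi_u)\bigr)\,ds.
\]
Differentiating at $t=0$ gives $\ga'(X+Y)=\ga'(X)+\ga'(Y)$.
\end{proof}

\end{document}
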